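\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\Pb{{\mathbb P}}\def\Zb{{\overline{\mathbb Z}}}
\def\K{{\mathcal K}}\def\G{{\mathcal G}}\def\Oc{{\mathcal O}}\def\U{{\mathcal U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Exponents of quantum differential equations]{Exponents of quantum differential equations of toric Fano manifolds: arithmetic characterization and the revised Conjecture $\Oc$}
\author{Claude}
\date{Autonomous unpublished manuscript}
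\keywords{Quantum cohomology, projective bundles, Conjecture $\Oc$, K\"ahler differentials}
\maketitle

\begin{abstract}
We determine the complex numbers which occur as exponents of the quantum differential equation of a toric Fano manifold, that is, as eigenvalues of quantum multiplication by $c_1$ at $\mathbf q=\mathbf 1$. They are exactly the algebraic integers $\alpha$ with ${\rm d}\alpha=0$ in the module of K\"ahler differentials $\Omega_{\Zb/\Z}$. Any finite set of such numbers occurs on a single K\"ahler--Einstein toric manifold, together with its translates by prescribed multiples of the conifold value $T$. The manifold can be chosen to have no simple exponent. In particular, the revision of Conjecture $\Oc$ proposed by Galkin, Hu, Iritani, Ke, Li and Su is false. As an example, we give a $\Pb^1$-bundle of dimension $9$ and Fano index one for which both $T$ and $-T$ are exponents.
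\end{abstract}

\tableofcontents

\section{Introduction}

\noindent 1.1.\,\,Let $X$ be a Fano manifold. At the origin of its quantum cohomology, the quantum differential equation ({\it qDE}) of $X$ is
\begin{equation}\label{qde}
\frac{d}{dz}\varsigma=\Big(\U+\frac1z\mu\Big)\varsigma,
\end{equation}
where $\U$ is quantum multiplication by $c_1(X)$ and $\mu$ is the grading operator. The eigenvalues $u$ of $\U$ give the leading exponential factors $e^{uz}$ of the solutions at $z=\infty$, and they fix the Stokes rays. We call them the {\it exponents} of $X$, and we denote their set by $\Spec(X)$.

The conjectures of Dubrovin \cite{Dub98,CDG24} and of Galkin, Golyshev and Iritani \cite{GGI16} attach objects of the derived category of $X$ to the exponents. Conjecture $\Oc$ of \cite{GGI16} was meant to locate the exponent of the structure sheaf. Let $\rho$ be the spectral radius of $\U$, and let $i_X$ be the Fano index. The conjecture states that
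\begin{enumerate}
\item $\rho$ is a simple exponent,
\item every exponent $u$ with $|u|=\rho$ satisfies $u^{i_X}=\rho^{i_X}$.
\end{enumerate}
\vskip2mm

\noindent 1.2.\,\,Projective bundles are a natural testing ground for these conjectures. Cotti \cite{Cot22} found integral representations of the solutions of \eqref{qde} for split Fano $\Pb^1$-bundles, in particular over products of projective spaces, with a view to their asymptotics. Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} then showed that the bundles $\Pb_{\Pb^n}(\Oc\oplus\Oc(n))$, with $n\geq3$, violate either Conjecture $\Oc$ or Gamma conjecture I.

They proposed to replace $\rho$ by the {\it A-model conifold value} $T=T(X)$, which is the inverse of the radius of convergence of the regularized quantum period. In the introduction of \cite{GHIKLS} they suggest the following revision, supported by computations for all toric Fano manifolds of dimension at most six.
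\vskip2mm
\noindent{\bf Revised Conjecture $\Oc$.} {\it The number $T$ is an exponent of $X$, and every exponent $u$ with $|u|=T$ satisfies $u^{i_X}=T^{i_X}$.}
\vskip2mm
Simple exponents remain important after this revision. The principal asymptotic class is defined through a simple rightmost exponent \cite{GHIKLS}, and the approach to Gamma conjecture II in \cite{HKLS26} starts from one. We consider the following questions.

{\bf Q1.} {\it Which complex numbers are exponents?}

{\bf Q2.} {\it What restricts the position of an exponent relative to $T$?}

{\bf Q3.} {\it Must some exponent be simple?}

We answer all three for toric Fano manifolds.
\vskip2mm

\noindent 1.3.\,\,The answer involves one arithmetic notion. Let $\Zb\subset\C$ be the ring of algebraic integers, and let ${\rm d}\colon\Zb\to\Omega_{\Zb/\Z}$ be the universal derivation. Set
\[
\K:=\{\alpha\in\Zb\colon {\rm d}\alpha=0\}.
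\]
We call the elements of this ring {\it closed} algebraic integers. For instance, if $\zeta^N=1$, then $N\zeta$ is closed, and these numbers are the exponents of $\Pb^{N-1}$. The numbers $\sqrt{-1}$, $\sqrt2$ and $(1+\sqrt5)/2$ are not closed. The $p$-adic versions of $\Omega_{\Zb/\Z}$ and of $\K$ were studied by Fontaine \cite{Fon82} and Colmez \cite{Col12}.
\vskip2mm

\noindent 1.4.\,\,Our main result, Theorem \ref{main}, shows that
\[
\bigcup_{X\text{ toric Fano}}\Spec(X)=\K .
\]
More precisely, given a finite set $S\subset\K$ and an integer $K\geq0$, there is a K\"ahler--Einstein toric Fano manifold of index one for which all the numbers
\[
\alpha+kT,\qquad \alpha\in S,\quad k\in\Z,\quad |k|\leq K,
\]
are exponents. Thus membership in $\K$ is the only general restriction on a finite set of exponents, or on its position relative to $\pm T$.

Our second result, Theorem \ref{nosimple}, gives a K\"ahler--Einstein toric Fano manifold with no simple exponent. Hence part (1) of Conjecture $\Oc$ cannot be repaired by any other choice of distinguished exponent.

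Finally, Theorem \ref{small} gives two small examples: a $9$-fold which violates the revised Conjecture $\Oc$, and a $13$-fold for which $T$ is a multiple exponent. Both are $\Pb^1$-bundles over products of projective spaces.

\begin{rem}
That a $\Pb^1$-bundle can have exponents much larger than $T$ was discovered in \cite{GHIKLS}, and we use this phenomenon in Lemma \ref{interval}. Ostrover and Tyomkin \cite{OT09} used explicit critical points of toric potentials to show that quantum cohomology at $\mathbf q=\mathbf1$ need not be semisimple. Pairing opposite twists to obtain K\"ahler--Einstein $\Pb^1$-bundles goes back to Sakane \cite{Sak86}.
\end{rem}

\begin{rem}
These results concern the exponents only. They do not decide the larger problems of the subject, namely Dubrovin's conjecture, Gamma conjecture II, and the modified Gamma conjecture I of \cite{GHIKLS}. We also do not know whether $\Spec(X)\subset\K$ for Fano manifolds that are not toric.
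\end{rem}
\vskip2mm

\noindent 1.5.\,\,Section \ref{sec2} collects the known results that we use. In Section \ref{sec3} we describe $\K$, introduce a class of toric bundles, and state the main theorems. They are proved in Section \ref{sec4}. Section \ref{sec5} contains the two small examples.

\section{Toric Fano manifolds and quantum cohomology}\label{sec2}

\subsection{Notations}
Let $X$ be a smooth projective toric variety, with fan in a lattice $L$. Let $B_X\subset L$ be the set of primitive generators of the rays. For $x\in{\rm Hom}(L,\C^*)$ and $b\in L$, write $x^b:=x(b)$.

A {\it primitive collection} is a minimal subset $\{b_1,\dots,b_k\}\subset B_X$ which does not span a cone of the fan. Its {\it primitive relation} is
\[
b_1+\dots+b_k=c_1b_1'+\dots+c_lb'_l,\qquad c_j\in\Z_{>0},
\]
where $b'_1,\dots,b'_l$ span the smallest cone containing the left-hand side. The {\it degree} of the relation is $k-\sum_j c_j$. It equals the value of $c_1(X)$ on the class in $H_2(X,\Z)$ defined by the relation.

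\begin{thm}[\cite{Bat91,Bat99}]\label{batyrev}
The variety $X$ is Fano if and only if all its primitive relations have positive degree.\qed
\end{thm}

If $X$ is Fano, then $B_X$ is the vertex set of a polytope with $0$ in its interior, and the vertices of each proper face are part of a basis of $L$. If some primitive relation has degree one, then $i_X=1$.

\subsection{Exponents as critical values}
Let $X$ be a toric Fano manifold. Its {\it potential} is the Laurent polynomial
\[
W_X(x):=\sum_{b\in B_X}x^b,\qquad x\in{\rm Hom}(L,\C^*).
\]
The critical points of $W_X$ are the solutions of
\begin{equation}\label{crit}
\sum_{b\in B_X}x^b\,b=0\quad\text{in }L\otimes\C .
\end{equation}
Let $\Jac(W_X)$ be the coordinate ring of the scheme defined by \eqref{crit}.

\begin{thm}[\cite{Bat93,Giv98}, see also \cite{Aur07,OT09}]\label{mirror}
The small quantum cohomology algebra of $X$ at $\mathbf q=\mathbf 1$ is isomorphic to $\Jac(W_X)$. The isomorphism sends $c_1(X)$ to the class of $W_X$.\qed
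\end{thm}

The {\it multiplicity} of an exponent is its multiplicity as a root of the characteristic polynomial of $\U$. Theorem \ref{mirror} has the following consequences.
\begin{itemize}
\item The critical points are finite in number, so their coordinates are algebraic.
\item $\Spec(X)$ is the set of critical values of $W_X$. It is stable under ${\rm Gal}(\overline\Q/\Q)$.
\item The multiplicity of $u$ is at least the number of critical points with value $u$.
\item $\Spec(X\times X')=\Spec(X)+\Spec(X')$. The multiplicity of $u+u'$ is at least the product of the multiplicities of $u$ and $u'$.
\end{itemize}

\begin{thm}[\cite{GHIKLS}]\label{conifold}
The A-model conifold value $T(X)$ equals the minimum of $W_X$ on ${\rm Hom}(L,\R_{>0})$, and it is an exponent of $X$.\qed
\end{thm}

\subsection{Symmetric toric Fano manifolds}
A toric Fano manifold is {\it symmetric} if no nonzero vector of $L\otimes\R$ is fixed by all automorphisms of its fan.

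\begin{thm}[\cite{BS99}]\label{KE}
Every symmetric toric Fano manifold admits a K\"ahler--Einstein metric.\qed
\end{thm}

If $X$ is symmetric, then $\sum_{b\in B_X}b=0$. The inequality of arithmetic and geometric means then shows that $x=1$ minimizes $W_X$ on ${\rm Hom}(L,\R_{>0})$. By Theorem \ref{conifold},
\begin{equation}\label{Tint}
T(X)={\rm card}\,B_X .
\end{equation}
In particular, $X$ has an integer exponent.

\section{Closed algebraic integers, balanced bundles, and main results}\label{sec3}

\subsection{The ring $\K$}
Set $\Lambda_r:=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. For $P=\sum_a c_at^a\in\Lambda_r$, write
\[
\vartheta P:=\Big(t_1\frac{\partial P}{\partial t_1},\dots,t_r\frac{\partial P}{\partial t_r}\Big)=\sum_a c_at^a\,a .
\]
Let $s=(s_1,\dots,s_r)$ be a tuple of units of $\Zb$. Let $R_s\subset\Zb$ and $J_s\subset\Lambda_r$ be the image and the kernel of evaluation at $s$. The ring $R_s$ is an order in a number field. In the basis ${\rm d}t_j/t_j$, the conormal sequence gives
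\begin{equation}\label{conormal}
\Omega_{R_s/\Z}=R_s^{\,r}\big/\{\vartheta Q(s)\colon Q\in J_s\},
\end{equation}
and ${\rm d}(P(s))$ is the class of $\vartheta P(s)$.

\begin{lem}\label{closed}
A number $\alpha$ belongs to $\K$ if and only if there exist a tuple of units $s\in(\Zb^{\times})^r$ and $P\in\Lambda_r$ such that $P(s)=\alpha$ and $\vartheta P(s)=0$.
\end{lem}
\begin{proof}
The condition is sufficient by \eqref{conormal}.

Conversely, let $\alpha\in\K$. K\"ahler differentials commute with filtered colimits. Hence ${\rm d}\alpha=0$ in $\Omega_{R/\Z}$ for some finitely generated subring $R\subset\Zb$ containing $\alpha$. Every $w\in\Zb$ equals $\varepsilon+\varepsilon^{-1}$, where the unit $\varepsilon$ is a root of $t^2-wt+1$. So we may enlarge $R$ and assume that $R=R_s$ for some $s$.

Choose $P_0\in\Lambda_r$ with $P_0(s)=\alpha$. By \eqref{conormal}, there is $Q\in J_s$ with $\vartheta Q(s)=\vartheta P_0(s)$. Take $P=P_0-Q$.
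\end{proof}

\begin{lem}\label{index}
The subgroup $I_s:=\{\vartheta P(s)\colon P\in\Lambda_r\}$ has finite index in $R_s^{\,r}$.
\end{lem}
\begin{proof}
The abelian group $\Omega_{R_s/\Z}$ is finitely generated. It is a torsion group, because $R_s\otimes\Q$ is a finite separable extension of $\Q$. Hence it is finite. By \eqref{conormal}, it surjects onto $R_s^{\,r}/I_s$.
\end{proof}

\begin{rem}
This remark is not used in the proofs. For a number field $E$ with ring of integers $\Oc_E$, the map $\Omega_{\Oc_E/\Z}\to\Omega_{\Zb/\Z}$ is injective; see \cite[\S2]{Fon82} for the local statement. If $\Oc_E=\Z[\omega]$ is quadratic of discriminant $D$, then $\Omega_{\Oc_E/\Z}=(\Oc_E/\sqrt D)\,{\rm d}\omega$. Thus $a+b\omega$ is closed if and only if $\sqrt D$ divides $b$. For $\omega=\sqrt{-1},\ \sqrt2,\ (1+\sqrt5)/2$, this means that $b$ is divisible by $2,\ 4,\ 5$, respectively.
\end{rem}

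\subsection{Toric bundles over products of projective spaces}
Let $F$ be a toric Fano manifold with lattice $\Z^r$, possibly a point. Each $a\in\Z^r$ is a nonnegative combination of the generators of a cone of $F$. Let $\hgt(a)$ be the sum of the coefficients. For $F=(\Pb^1)^r$, we have $\hgt(a)=\sum_j|a_j|$.

Fix a list $\mathcal L=\big((N_i,a_i)\big)_{i=1}^h$, with $N_i\geq2$ and $a_i\in\Z^r$. Consider the lattice
\[
L=\Z^r\oplus\bigoplus_{i=1}^h\Z^{N_i-1}.
\]
Let $v_{i,1},\dots,v_{i,N_i-1}$ be the standard basis of the $i$-th summand, and define $v_{i,N_i}$ by
\begin{equation}\label{rel}
v_{i,1}+\dots+v_{i,N_i}=a_i .
\end{equation}
Set $V_i:=\{v_{i,1},\dots,v_{i,N_i}\}$. Take all cones spanned by a cone of $F$ together with a proper subset of each $V_i$. They form the fan of a smooth projective toric variety $X(F;\mathcal L)$, which is a bundle with fiber $F$ over $\prod_i\Pb^{N_i-1}$. For $F=(\Pb^1)^r$, it is a fiber product of $r$ split $\Pb^1$-bundles.

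\begin{defn}
We call $X(F;\mathcal L)$ a {\it balanced bundle} if
\begin{enumerate}
\item the fan of $F$ is invariant under $-1$,
\item $\hgt(a_i)<N_i$ for all $i$,
\item there is an involution $i\mapsto i'$ of $\{1,\dots,h\}$ with $(N_{i'},a_{i'})=(N_i,-a_i)$.
\end{enumerate}
\end{defn}

Projective spaces are balanced bundles, and so are products of balanced bundles.

\begin{lem}\label{balanced}
A balanced bundle is a symmetric toric Fano manifold.
\end{lem}
\begin{proof}
The primitive collections are those of $F$ and the sets $V_i$. The former keep their primitive relations. By \eqref{rel}, the relation of $V_i$ has degree $N_i-\hgt(a_i)>0$. So the bundle is Fano, by Theorem \ref{batyrev}.

Each permutation of a set $V_i$ extends to an automorphism of the fan which fixes the other generators. Averaging over these automorphisms sends $v_{i,k}$ to $a_i/N_i$. Hence every invariant vector lies in $\R^r$. Another automorphism acts as $-1$ on $\Z^r$ and sends $v_{i,k}$ to $v_{i',k}$. Hence every invariant vector is zero.
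\end{proof}

\begin{lem}\label{bethe}
Let $X=X(F;\mathcal L)$ be a balanced bundle. The critical points of $W_X$ correspond bijectively to the solutions $(y,x_1,\dots,x_h)\in(\C^*)^r\times(\C^*)^h$ of
\begin{equation}\label{be}
x_i^{N_i}=y^{a_i}\quad(i=1,\dots,h),\qquad\quad \sum_{b\in B_F}y^b\,b+\sum_{i=1}^hx_i\,a_i=0 .
\end{equation}
The corresponding critical value is $W_F(y)+\sum_iN_ix_i$.
\end{lem}
\begin{proof}
Let $y$ be the restriction of $x$ to $\Z^r$. The component of \eqref{crit} in the $i$-th summand of $L$ says that $x^{v_{i,1}},\dots,x^{v_{i,N_i}}$ have a common value $x_i$. Relation \eqref{rel} then becomes $x_i^{N_i}=y^{a_i}$. The component in $\Z^r$ is the last equation of \eqref{be}.
\end{proof}

We will need two families of balanced bundles with $F=\Pb^1$. Let $c\geq1$.
\begin{itemize}
\item The list of $Z_c$ consists of $c$ copies of each of $(2,1)$ and $(2,-1)$.
\item The list of $Y_c$ consists of $c$ copies of each of $(3,2)$ and $(3,-2)$, and one copy of each of $(3,1)$ and $(3,-1)$.
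\end{itemize}

\begin{lem}\label{families}
We have
\begin{align*}
T(Z_c)&=4c+2, & -c^2-2&\in\Spec(Z_c),\\
T(Y_c)&=6c+8, & 4c^3-6c&\in\Spec(Y_c).
\end{align*}
\end{lem}
\begin{proof}
The conifold values are given by \eqref{Tint}. For $\varepsilon\in\C^*$, set $w=\varepsilon+\varepsilon^{-1}$.

For $Z_c$, take $y=\varepsilon^2$ and $x_i=\varepsilon^{a_i}$. Then \eqref{be} reduces to
\[
(\varepsilon^2-\varepsilon^{-2})+c(\varepsilon-\varepsilon^{-1})=(\varepsilon-\varepsilon^{-1})(w+c)=0 .
\]
The value of the potential is $w^2-2+2cw$. Choose $w=-c$.

For $Y_c$, take $y=\varepsilon^3$ and $x_i=\varepsilon^{a_i}$. Then \eqref{be} reduces to
\[
(\varepsilon^3-\varepsilon^{-3})+2c(\varepsilon^2-\varepsilon^{-2})+(\varepsilon-\varepsilon^{-1})=(\varepsilon-\varepsilon^{-1})\,w\,(w+2c)=0 .
\]
The value of the potential is $w^3+3cw^2-6c$. Choose $w=-2c$.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{main}
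\hfill
\begin{enumerate}
\item For every toric Fano manifold $X$, we have $\Spec(X)\subset\K$.
\item Let $S\subset\K$ be finite, and let $K\geq0$ and $m\geq1$ be integers. There is a K\"ahler--Einstein toric Fano manifold $X$ of index one, with $T(X)\in\Z$, such that
\[
\alpha+k\,T(X)\in\Spec(X)\qquad\text{for all }\alpha\in S\text{ and all integers }|k|\leq K,
\]
and such that every exponent of $X$ has multiplicity at least $m$. One can take $X$ to be a balanced bundle.
\end{enumerate}
\end{thm}

The statement on multiplicities comes from the following explicit manifold. Let $F_6$ be the del Pezzo surface of degree $6$, for which
\[
B_{F_6}=\{\pm e_1,\ \pm e_2,\ \pm(e_1+e_2)\}\subset\Z^2 .
\]
Let $M_n$ be the balanced bundle with fiber $F_6$ whose list consists of $n$ copies of $(2,b)$ for each $b\in B_{F_6}$. Its base is $(\Pb^1)^{6n}$.

\begin{thm}\label{nosimple}
The K\"ahler--Einstein toric Fano manifold $M_{1784}$ has no simple exponent.
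\end{thm}

\section{Proof of the main theorems}\label{sec4}

\subsection{Exponents are closed}\label{necessity}
We prove part (1) of Theorem \ref{main}. Let $x$ be a critical point of $W_X$. By Lemma \ref{closed}, it suffices to show that the coordinates of $x$ are units of $\Zb$.

Let $\nu\colon\overline\Q^{\,*}\to\Q$ extend a $p$-adic valuation, and suppose that the linear form $b\mapsto\nu(x^b)$ on $L$ is nonzero. The elements of $B_X$ at which it is minimal are the vertices $b_1,\dots,b_k$ of a proper face of the polytope. They are part of a basis of $L$. So there is $\lambda\in{\rm Hom}(L,\Z)$ with $\lambda(b_1)=1$ and $\lambda(b_j)=0$ for $2\leq j\leq k$. Applying $\lambda$ to \eqref{crit}, we get
\[
x^{b_1}=-\sum_{b\in B_X\setminus\{b_1,\dots,b_k\}}\lambda(b)\,x^b .
\]
Every term on the right has valuation greater than $\nu(x^{b_1})$, which is impossible. Hence $\nu(x^b)=0$ for all $\nu$ and all $b\in L$, as required.\qed

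\subsection{Realization modulo integers}
Define
\[
\G:=\{u+j\colon j\in\Z,\ u\in\Spec(X)\text{ for some balanced bundle }X\}.
\]

\begin{lem}\label{group}
The set $\G$ is an additive group.
\end{lem}
\begin{proof}
The set $\G$ contains $\Z$, and it is Galois stable. It is closed under addition, by taking products of bundles. Its elements are algebraic integers, by Section \ref{necessity}. If $\alpha\in\G$, then $-\alpha$ is the sum of the other conjugates of $\alpha$ minus the trace of $\alpha$. The trace is an integer, so $-\alpha\in\G$.
\end{proof}

The equations $x_i^{N_i}=y^{a_i}$ in \eqref{be} determine each $x_i$ only up to a root of unity. With many factors in the base, these roots of unity can be made to add up to arbitrary integer coefficients.

\begin{lem}\label{branches}
Let $N$ be a product of two distinct primes. Let $H=\sum_ac_at^a\in\Lambda_r$ involve only exponents $a$ with $\sum_j|a_j|<N$. If $s\in(\C^*)^r$ satisfies
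\begin{equation}\label{Hcrit}
\big(s_j^N-s_j^{-N}\big)_{j=1}^r+\vartheta H(s)=0,
\end{equation}
then $\sum_j(s_j^N+s_j^{-N})+N\,H(s)$ belongs to $\G$.
\end{lem}
\begin{proof}
Write $N=pq$. The number $-1$ is a sum of $N$-th roots of unity, and hence so is every integer. The number $0$ is a sum of $p$ such roots, and also of $q$ such roots. Since $p$ and $q$ are coprime, a given integer is a sum of exactly $n$ such roots for all large $n$.

Let $A=-A$ be the finite set of all $a\in\Z^r$ with $\sum_j|a_j|<N$. Choose $n$ so large that, for every $a\in A$, we can write
\[
c_a=\zeta_{a,1}+\dots+\zeta_{a,n},\qquad\zeta_{a,l}^N=1 .
\]
Take $F=(\Pb^1)^r$, and let $\mathcal L$ consist of $n$ copies of $(N,a)$ for each $a\in A$. Then $X(F;\mathcal L)$ is a balanced bundle. Set
\[
y_j:=s_j^N,\qquad x_{a,l}:=\zeta_{a,l}\,s^a .
\]
We have $x_{a,l}^N=y^a$, and the last equation of \eqref{be} is exactly \eqref{Hcrit}. By Lemma \ref{bethe}, the number in the statement is a critical value.
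\end{proof}

\begin{prop}\label{modZ}
We have $\K\subset\G$.
\end{prop}
\begin{proof}
Let $\alpha\in\K$, and choose $s$ and $P$ as in Lemma \ref{closed}. Let $e$ be the index of $I_s$ in $R_s^{\,r}$, which is finite by Lemma \ref{index}.

Let $\Lambda_r^{\leq D}$ be the $\Z$-span of the monomials $t^a$ with $\sum_j|a_j|\leq D$. The group $I_s$ is finitely generated. So we can fix $D$ such that $P\in\Lambda_r^{\leq D}$ and
\[
I_s=\{\vartheta H(s)\colon H\in\Lambda_r^{\leq D}\}.
\]

Let $N>D$ be a product of two distinct primes not dividing $e$, and set
\[
\xi:=\big(s_j^N-s_j^{-N}\big)_{j=1}^r\in R_s^{\,r}.
\]
The vector $N\xi$ is the value at $s$ of $\vartheta\sum_j(t_j^N+t_j^{-N})$, so it lies in $I_s$. We also have $e\xi\in I_s$. Since $N$ and $e$ are coprime, $\xi\in I_s$. Choose $H\in\Lambda_r^{\leq D}$ with $\vartheta H(s)=-\xi$.

Since $\vartheta P(s)=0$, both $H$ and $H+P$ satisfy \eqref{Hcrit}. Lemma \ref{branches} gives two elements of $\G$, and their difference is $NP(s)=N\alpha$. By Lemma \ref{group}, $N\alpha\in\G$. Applying this to two coprime values of $N$, we obtain $\alpha\in\G$.
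\end{proof}

\subsection{Integer exponents}

\begin{lem}\label{interval}
For every $C>0$ there is a balanced bundle $X$ such that every integer $j$ with $|j|\leq C\,T(X)$ is an exponent of $X$.
\end{lem}
\begin{proof}
Let $U=Y_c\times Z_c$. By Lemma \ref{families}, $T(U)=10c+10$, and $U$ has the exponents $A$ and $-A'$, where
\[
A=(4c^3-6c)+(4c+2),\qquad A'=(c^2+2)-(6c+8).
\]
Fix $c$ so large that $A,A'\geq(C+1)T(U)$. For every $k\geq 1$, the set $\Spec(U^k)$ contains the arithmetic progression from $-kA'$ to $kA$ with step $A+A'$.

We now fill the gaps. The exponents of $\Pb^2$ are $3\zeta$, with $\zeta^3=1$. So $(\Pb^2)^2$ has the exponents $6$ and $-3$, and $(\Pb^2)^6$ has the exponents $18,9,0,-9$. These represent all classes modulo $4$. The exponents of $(\Pb^1)^l$ run from $-2l$ to $2l$ with step $4$. Hence $V=(\Pb^2)^6\times(\Pb^1)^l$ has every integer of absolute value at most $2l-18$ as an exponent. Fix $l$ with $2l-18\geq A+A'$.

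Every integer in $[-kA',kA]$ is then an exponent of $X=U^k\times V$. For large $k$, we have
\[
C\,T(X)=C\big(kT(U)+T(V)\big)\leq k(C+1)T(U)\leq k\min(A,A').\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{nosimple}}
The manifold $M_n$ is Fano and K\"ahler--Einstein, by Lemma \ref{balanced} and Theorem \ref{KE}. By Lemma \ref{bethe}, its critical points are the solutions of
\begin{equation}\label{Mn}
x_{b,i}^2=y^b\quad(b\in B_{F_6},\ 1\leq i\leq n),\qquad\quad\sum_{b}\Big(y^b+\sum_{i=1}^nx_{b,i}\Big)b=0 .
\end{equation}
The critical value is $\sum_by^b+2\sum_{b,i}x_{b,i}$.

The system and the critical value are preserved by the permutations of the index $i$ for each fixed $b$. They are also preserved by the lattice rotation of order six, which permutes $B_{F_6}$ transitively. A simple exponent is attained at exactly one critical point, and this point must be fixed by all these symmetries.

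At a fixed point we have $y_1=y_2=y_1y_2$, so $y=(1,1)$. Moreover, all the $x_{b,i}$ are equal, and their common value is $\pm1$. Thus the only possible simple exponents are $6+12n$ and $6-12n$. It remains to attain both values at critical points with $y\neq(1,1)$.

Let $s=(\varepsilon,\varepsilon)$ and $w=\varepsilon+\varepsilon^{-1}$. Take $y=(\varepsilon^2,\varepsilon^2)$ and $x_{b,i}=\pm s^b$. Choose the signs so that their sum over $i$ is $p$ for $b=\pm e_1,\pm e_2$, and is $p'$ for $b=\pm(e_1+e_2)$. This is possible whenever
\begin{equation}\label{range}
|p|\leq n,\qquad|p'|\leq n,\qquad p\equiv p'\equiv n\pmod 2 .
\end{equation}
Both components of the last equation of \eqref{Mn} become
\[
(\varepsilon^2-\varepsilon^{-2})+p(\varepsilon-\varepsilon^{-1})+(\varepsilon^4-\varepsilon^{-4})+p'(\varepsilon^2-\varepsilon^{-2})=0 .
\]
This holds if $p=-w^3+w-p'w$. In that case the critical value is
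\begin{align*}
u&=2(w^2-2)+(w^4-4w^2+2)+4pw+2p'(w^2-2)\\
&=-3w^4+2w^2-2-2p'(w^2+2).
\end{align*}
For $n=1784$, make the following two choices:
\[
\begin{array}{c|c|c|c}
w&p'&p&u\\\hline
6&-332&1782&\phantom{-}21414=6+12n\\
8&70&-1064&-21402=6-12n
\end{array}
\]
Both satisfy \eqref{range}. In both cases $y\neq(1,1)$, since $w\neq\pm2$.\qed

\subsection{Proof of Theorem \ref{main}}
Part (1) was proved in Section \ref{necessity}. We prove part (2).

By Proposition \ref{modZ}, for each $\alpha\in S$ there is a balanced bundle $X_\alpha$ with an exponent in $\alpha+\Z$. Choose $l\geq1$ with $2^l\geq m$, and set
\[
X_1:=(M_{1784})^l\times\prod_{\alpha\in S}X_\alpha .
\]
Each factor has an integer exponent, by \eqref{Tint}. So for each $\alpha\in S$ there is $j_\alpha\in\Z$ with $\alpha+j_\alpha\in\Spec(X_1)$.

Choose $C>0$ with $C\geq K(T(X_1)+1)+|j_\alpha|$ for all $\alpha\in S$. Let $X_2$ be the bundle given by Lemma \ref{interval}, and set $X:=X_1\times X_2$. Then $T(X)=T(X_1)+T(X_2)$ is an integer. For $|k|\leq K$, we have
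\[
|kT(X)-j_\alpha|\leq KT(X_1)+KT(X_2)+|j_\alpha|\leq C\,T(X_2).
\]
Hence $kT(X)-j_\alpha\in\Spec(X_2)$, and therefore $\alpha+kT(X)\in\Spec(X)$.

The manifold $X$ is a balanced bundle, so it is K\"ahler--Einstein. It has index one, because the relations \eqref{rel} of $M_{1784}$ have degree one. By Theorem \ref{nosimple}, all exponents of $(M_{1784})^l$ have multiplicity at least $2^l$. The same then holds for $X$.\qed

\section{Two examples: $\Pb^1$-bundles of dimension $9$ and $13$}\label{sec5}

The manifolds constructed in Section \ref{sec4} have large dimension. Two of their features already appear on small $\Pb^1$-bundles, namely
\begin{align*}
Z_4&=\Pb\big(\Oc\oplus\Oc(1,1,1,1,-1,-1,-1,-1)\big)\longrightarrow(\Pb^1)^8,\\
Y_2&=\Pb\big(\Oc\oplus\Oc(2,2,1,-2,-2,-1)\big)\longrightarrow(\Pb^2)^6 .
\end{align*}
Both are K\"ahler--Einstein toric Fano manifolds, by Lemma \ref{balanced} and Theorem \ref{KE}.

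\begin{thm}\label{small}
\hfill
\begin{enumerate}
\item The $9$-fold $Z_4$ has index one and conifold value $18$, and $-18$ is one of its exponents. Hence $Z_4$ violates the revised Conjecture $\Oc$.
\item The $13$-fold $Y_2$ has conifold value $20$, and this exponent has multiplicity at least three.
\end{enumerate}
\end{thm}
\begin{proof}
The relations \eqref{rel} of $Z_4$ have degree one, so its index is one. For $c=4$, Lemma \ref{families} gives $T(Z_4)=18$ and the exponent $-c^2-2=-18$.

For $c=2$, the same lemma gives $T(Y_2)=20$ and $4c^3-6c=20$. By its proof, the value $20$ is attained at the critical points with $\varepsilon=1$ and with $\varepsilon=-2\pm\sqrt3$. These three points have distinct coordinates $y=\varepsilon^3$.
\end{proof}

The computations of \cite{GHIKLS} found no toric counterexample to the revised Conjecture $\Oc$ in dimension at most six. We have not examined dimensions seven and eight.

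\begin{thebibliography}{GHIKLS}

\bibitem[Aur07]{Aur07} D. Auroux, {\it Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[Bat91]{Bat91} V. Batyrev, {\it On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem[Bat93]{Bat93} V. Batyrev, {\it Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.

\bibitem[Bat99]{Bat99} V. Batyrev, {\it On the classification of toric Fano 4-folds}, J. Math. Sci. 94 (1999), 1021--1050.

\bibitem[BS99]{BS99} V. Batyrev, E. Selivanova, {\it Einstein--K\"ahler metrics on symmetric toric Fano manifolds}, J. Reine Angew. Math. 512 (1999), 225--236.

\bibitem[Col12]{Col12} P. Colmez, {\it Une construction de $B_{\rm dR}^+$}, Rend. Semin. Mat. Univ. Padova 128 (2012), 109--130.

\bibitem[Cot22]{Cot22} G. Cotti, {\it Borel $(\alpha,\beta)$-multitransforms and Quantum Leray--Hirsch: integral representations of solutions of quantum differential equations for $\Pb^1$-bundles}, arXiv preprint, October 2022.

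\bibitem[CDG24]{CDG24} G. Cotti, B. Dubrovin, D. Guzzetti, {\it Helix structures in quantum cohomology of Fano varieties}, Lecture Notes in Math. 2356, Springer, 2024.

\bibitem[Dub98]{Dub98} B. Dubrovin, {\it Geometry and analytic theory of Frobenius manifolds}, Proc. ICM Berlin 1998, Vol. II, 315--326.

\bibitem[Fon82]{Fon82} J.-M. Fontaine, {\it Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. 65 (1982), 379--409.

\bibitem[GGI16]{GGI16} S. Galkin, V. Golyshev, H. Iritani, {\it Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016), 2005--2077.

\bibitem[GHIKLS]{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li, Z. Su, {\it Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.

\bibitem[Giv98]{Giv98} A. Givental, {\it A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

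\bibitem[HKLS26]{HKLS26} J. Hu, H.-Z. Ke, C. Li, Z. Su, {\it Gamma conjecture II via global Gamma-I}, arXiv:2606.07418.

\bibitem[OT09]{OT09} Y. Ostrover, I. Tyomkin, {\it On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009), 121--149.

\bibitem[Sak86]{Sak86} Y. Sakane, {\it Examples of compact Einstein K\"ahler manifolds with positive Ricci tensor}, Osaka J. Math. 23 (1986), 585--616.

\end{thebibliography}
\end{document}
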